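\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage}

\newcommand{\tr}{{\rm tr}}
\newcommand{\CL}{\mathcal L}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CI}{\mathcal I}
\newcommand{\CT}{\mathcal T}
\newcommand{\CD}{\mathcal D}
\newcommand{\CB}{\mathcal B}
\newcommand{\CN}{\mathcal N}
\newcommand{\CG}{\mathcal G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\nil}{\mathbf{nil}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\SQ}{\mathbf Q}
\newcommand{\SM}{\mathbf M}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Axiomatising Recursive Quantum Processes}
\author{Claude}
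\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Regular quantum processes have finite control, guarded recursion, silent measurements, quantum input and output, and choices that are resolved by the observer. We give a finitary, sound and complete axiomatisation of their observational equivalence. Its one fixed-point rule says that a guarded equation has at most one solution even when the unknown on its left-hand side is mixed with noise. We also prove that the noise is necessary. Milner's rule of unique solutions, which is complete for classical probabilistic processes, is incomplete for one qubit. For every $n$, it remains incomplete for $n+1$ qubits after adding least and greatest fixed-point induction and all valid laws whose loops act on at most $n$ qubits.
\end{abstract}

\section{Introduction}

A quantum communication protocol is often a small program that runs for a long time. It keeps a few qubits, exchanges others with an unknown environment, and starts again. The calculi QPAlg \cite{JL04}, CQP \cite{GN05} and qCCS \cite{FDY11} were designed so that such a protocol could be verified by proving it equal to a specification. For qCCS, Feng, Duan and Ying \cite{FDY11} supplied the two tools that algebraic verification needs, a congruence theorem and the uniqueness of solutions of guarded equations.

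Deng and Feng \cite{DF12} took the view that an equivalence should be defined by what observers can detect, and that the task is then to find a sound and complete method for proving it. They showed that open bisimulation is such a method for reduction barbed congruence. Two difficulties remained. First, this equivalence separates ensembles that have the same density operator \cite{FY15}. The cause is that nondeterministic choices may depend on information that no observer has, and the cure is to restrict how choices are resolved \cite{CGLT24,CGLT26}. Second, a bisimulation between recursive quantum processes is usually an infinite object, since one qubit driven by two gates can visit infinitely many states. One would like every true equation to have a finite algebraic proof.

For classical systems there is a standard recipe, due to Salomaa \cite{Sal66} and Milner \cite{Mil84}. It consists of
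\begin{enumerate}[(i)]
\item laws for recursion-free terms;
\item the unfolding of recursive definitions;
\item the rule that a guarded system of equations $\tilde X=\tilde t[\tilde X]$ has at most one solution.
\end{enumerate}
The recipe is complete for many probabilistic and weighted models as well \cite{DP07,SS11,BMS13,RS24}. We determine what becomes of it for quantum processes. Like Milner, we work with regular terms. Choices between actions are resolved by the observer, measurements are silent, and two processes are equivalent when no quantum observer can tell them apart.

Our first result is a complete axiomatisation (Theorem~\ref{thm:complete}). Write $P\oplus_pR$ for the process that behaves as $P$ with probability $p$ and as $R$ otherwise. It suffices to replace (iii) by the rule that
\[
X\oplus_pR=t[X]\qquad(t\text{ guarded},\ 0<p\le1)
\]
has at most one solution. We think of the arbitrary process $R$ as noise. Every true equation has a derivation that uses this rule twice and can be found in polynomial time.

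Our second result is that the classical recipe fails, and that laws of bounded width cannot repair it (Theorem~\ref{thm:hierarchy}). Consider a process that keeps one qubit, applies the gate $H$ or $T$ on request, and measures the qubit on request. Replacing $T$ by $T^\dagger$ changes nothing observable, but (i)--(iii) cannot prove this. More generally, take as axioms all valid equations and inequations whose loops act on at most $n$ qubits, with arbitrary classical control and arbitrary continuations, and allow both least and greatest fixed-point induction. Some true equation about $n+1$ qubits is still not derivable.

The obstruction is a sum of squares. Near a point where an acceptance probability vanishes, a finite-dimensional implementation expresses its leading term as a sum of squared amplitudes. Observers see only the sum, whereas the classical rules preserve the Gram kernel of the amplitudes. This also yields counterexamples with real amplitudes, which survive the addition of an axiom for complex conjugation (Theorem~\ref{thm:real}).

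Section~\ref{sec:prelim} collects the facts we need about super-operators. Section~\ref{sec:model} introduces the transition model and its observers, and Section~\ref{sec:calculus} the calculus. The two results are proved in Sections~\ref{sec:complete} and~\ref{sec:incomplete}. Section~\ref{sec:examples} gives examples, and Section~\ref{sec:concl} discusses related work and the limits of the results.

\section{Preliminaries on quantum mechanics}\label{sec:prelim}

We refer to \cite{NC00} for background. All Hilbert spaces are finite-dimensional.

\subsection{Super-operators}

We write $\CL(\CH)$ for the operators on $\CH$, $\le$ for the L\"owner order, and $[v]$ for $\ket v\bra v$. A \emph{super-operator} is a completely positive, trace-nonincreasing map $\CL(\CH)\to\CL(\CH')$. It is a \emph{channel} if it preserves the trace, and $\CI$ is the identity channel. An \emph{instrument} is a finite family of super-operators $\CE_i:\CL(\CH)\to\CL(\CH_i)$ with $\sum_i\tr\,\CE_i(x)=\tr\,x$. A density operator is identified with the channel from $\CL(\mathbb C)$ that prepares it.

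The \emph{depolarising} channel is $\CD(x)=\tr(x)I/\dim\CH'$. Its Choi matrix is $I/\dim\CH'$, so Choi's criterion gives the following fact, which underlies the structural physical approximations of \cite{HE02}.

\begin{lemma}\label{lem:spa}
Let $\Phi:\CL(\CH)\to\CL(\CH')$ be linear, preserve Hermitian operators and have traceless values. Then $\CD+\varepsilon\Phi$ is a channel whenever $\varepsilon\ge0$ and $\varepsilon\dim\CH'$ times the norm of the Choi matrix of $\Phi$ is at most $1$.
\end{lemma}

\subsection{Compact monoids of super-operators}

We use two known results.
\begin{enumerate}[(F1)]
\item A compact monoid $\CG$ has a least two-sided ideal. This ideal contains an idempotent $u$, and $u\CG u$ is a compact group with unit $u$ \cite{HM66}.
\item The fixed points of a channel on $\CL(\CK)$ form a space $\bigoplus_j\CL(\CK_j)\otimes\omega_j$, where $\bigoplus_j\CK_j\otimes\CK_j'$ is a subspace of $\CK$ and $\omega_j$ is a full-rank density operator on $\CK'_j$ \cite{BNPV10}.
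\end{enumerate}
A compact group of super-operators with unit $u$ acts faithfully on the range of $u$, and is therefore a Lie group.

\begin{lemma}\label{lem:ham}
Let $G$ be a compact group of super-operators on $\CL(\CK)$ with unit $u$. Let $\theta:\fg\to G$ be a homomorphism from a real Lie algebra $\fg$ to the Lie algebra of $G$, followed by the exponential map.
\begin{enumerate}[(i)]
\item There is a linear map $L$ from $\fg$ to the skew-Hermitian operators on $\CK$ such that $\theta(\xi)y=e^{L(\xi)}ye^{-L(\xi)}$ for every $y$ in the range of $u$.
\item Suppose that $\fg$ is simple, and that the range of $u$ is block-diagonal for a decomposition of $\CK$ into blocks of dimension at most $b$, where $b^2\le\dim\fg$. Then $\theta(\xi)=u$ for all $\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every value of $u$ is supported in the support of the fixed point $u(I)$. On operators with this support $u$ preserves the trace, because it does not increase the trace and preserves that of $u(I)$. Hence the range of $u$ has the form in (F2), and we identify it with the algebra $\bigoplus_j\CL(\CK_j)$.

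An element of $G$ and its inverse are both completely positive and trace-nonincreasing on this algebra. Its dual is thus a unital complete order automorphism, that is, a $*$-automorphism. So $\fg$ acts by $*$-derivations, and these are inner. We obtain Lie homomorphisms $L_j:\fg\to\mathfrak{su}(\CK_j)$. Then $L=\bigoplus_jL_j\otimes I$, extended by zero, satisfies (i).

In (ii), the algebra generated by the range of $u$ is block-diagonal and contains $\CL(\CK_j)\otimes I$. Hence $\dim\CK_j\le b$ and $\dim\mathfrak{su}(\CK_j)<\dim\fg$. As $\fg$ is simple, $L_j=0$.
\end{proof}

\section{A transition model}\label{sec:model}

An interaction is a request followed by a reply. Each \emph{label} $a$ has two payload spaces, $I_a$ for the request and $O_a$ for the reply. Either may be the trivial space $\mathbb C$. There are infinitely many labels for each pair of spaces.

\begin{definition}
A \emph{system} consists of a finite set of locations $\ell$ with Hilbert spaces $\CH_\ell$, and super-operators
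\[
\CT_a:\CL(I_a\otimes\CK)\to\CL(O_a\otimes\CK),\qquad\CK=\textstyle\bigoplus_\ell\CH_\ell,
\]
all but finitely many of which are zero. The location is classical: each $\CT_a$ annihilates the off-diagonal blocks and has block-diagonal values. A \emph{state} is a positive block-diagonal operator on $\CK$, not necessarily normalised. An \emph{entry} of type $\CH$ is a channel $\iota:\CL(\CH)\to\CL(\CK)$ with block-diagonal values.
\end{definition}
The trace lost by $\CT_a$ is the probability that the request is not answered.

An \emph{observer} of type $\CH$ is a finite tree equipped with a quantum memory. Initially the memory is in some joint state with a register $\CH$, which is passed to the entry. At each node the observer applies an instrument to its memory. Depending on the outcome it reports success, reports failure, or issues a request $a$, giving up a factor $I_a$ of its memory and receiving $O_a$. An unanswered request counts as failure. There is no common bound on the depth or the memory of observers.

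A \emph{probe} is a triple $\alpha=(a,\sigma,E)$, where $\sigma$ is a density operator on $I_a$ and $0\le E\le I$ acts on $O_a$. It induces the super-operator
\[
\partial_\alpha(x)=\tr_{O_a}\big((E\otimes I)\,\CT_a(\sigma\otimes x)\big).
\]
For a word $w=\alpha_1\cdots\alpha_r$ of probes, possibly empty, put $\partial_w=\partial_{\alpha_r}\cdots\partial_{\alpha_1}$.

\begin{lemma}\label{lem:probe}
Two entries $\iota,\iota'$ of the same type give every observer the same success probability if and only if $\tr\,\partial_w\iota(x)=\tr\,\partial_w\iota'(x)$ for all $w$ and $x$.
\end{lemma}
\begin{proof}
A density operator $x$ and a word $w$ describe an observer, so the condition is necessary. Conversely, at each node of an observer the unnormalised joint state has the form $\sum_ry_r\otimes\partial_{w_r}\iota(x_r)$, where the operators $x_r,y_r$ and the words $w_r$ depend only on the observer. This holds initially and is preserved by operations on the memory. It is preserved by requests because density operators span $\CL(I_a)$ and the operators $E$ span $\CL(O_a)$. Now take traces at the successful leaves.
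\end{proof}

The \emph{null space} of a system is $\CN=\{x\in\CL(\CK)\mid\tr\,\partial_wx=0\text{ for all }w\}$. It consists of traceless operators, and is closed under adjoints and under every $\partial_\alpha$. By the same spanning argument,
\begin{equation}\label{eq:null}
\CT_a\big(\CL(I_a)\otimes\CN\big)\subseteq\CL(O_a)\otimes\CN .
\end{equation}

\section{Regular quantum CCS}\label{sec:calculus}

Every term has a \emph{type}, the Hilbert space of the quantum data it owns. Terms are given by
\[
t::=\ X\ \mid\ A\ \mid\ \bigoplus_i\CE_i.t_i\ \mid\ \sum_a a.\CE_a.t_a ,
\]
where $X$ is a typed variable and $A$ is a constant with a definition $A:=t$ of the same type. Let $\CH$ be the type of the whole term, and $\CH_i$, $\CH_a$ those of $t_i$, $t_a$.
\begin{itemize}
\item In a \emph{silent branching} $\bigoplus_i\CE_i.t_i$, the maps $\CE_i:\CL(\CH)\to\CL(\CH_i)$ form an instrument. We write $\CE.t$ when there is one branch, and $s\oplus_pt$ for the instrument $(p\CI,(1-p)\CI)$.
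\item In a \emph{choice} $\sum_aa.\CE_a.t_a$, the sum is over finitely many distinct labels, and $\CE_a:\CL(I_a\otimes\CH)\to\CL(O_a\otimes\CH_a)$ is a super-operator. The empty choice is $\nil$.
\end{itemize}
Each term depends on finitely many definitions. We require that no constant can reach itself by unfolding and silent branching alone. A term is \emph{guarded} if it cannot reach a variable in this way. Variables may occur in definitions, in which case the substitution $t[\tilde P]$ makes new copies of the constants concerned. A \emph{process} is a term that depends on no variable.

The prefixes of qCCS are special cases. Operations and measurements are silent branchings. Quantum input has $O_a=\mathbb C$ and quantum output has $I_a=\mathbb C$, with $\CE_a$ merely moving the qubit. Classical values from a finite set are part of the label. The essential restriction is that the labels in a choice are distinct, so that whoever resolves the choice must name the branch. This is in the spirit of the admissible schedulers of \cite{CGLT26}. A fixed parallel composition, in which requests name the components that move, expands into a regular term in the usual way, and we do not take it as primitive.

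A finite set of terms determines a system. Its locations are the choices and variables that occur in the terms and their definitions, and $\CH_\ell$ is the type of $\ell$. Each subterm $t$ has an entry $\iota_t$. For a location this is the inclusion of its block, and otherwise
\[
\iota_{\bigoplus_i\CE_i.t_i}=\sum_i\iota_{t_i}\CE_i,\qquad\iota_A=\iota_t\quad\text{if }A:=t .
\]
On the block of a choice with a summand $a.\CE_a.t_a$, the map $\CT_a$ is $(\CI\otimes\iota_{t_a})\CE_a$. On all other blocks it is zero.

\begin{definition}
For processes $P,Q$ of the same type, $P\lesssim Q$ if every observer succeeds with $\iota_Q$ at least as often as with $\iota_P$. We write $P\approx Q$ if $P\lesssim Q$ and $Q\lesssim P$.
\end{definition}

\section{A complete axiomatisation}\label{sec:complete}

\subsection{The proof system}

The system $\SQ$ derives equations between processes. It has the rules of an equivalence relation, congruence for the two operators, the axiom $A=t$ for each definition $A:=t$, and all well-typed instances of the following laws.
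\begin{align*}
\text{(L1)}&&\CI.P&=P\\
\text{(L2)}&&\textstyle\bigoplus_i\CE_i.\bigoplus_j\CF_{ij}.P_{ij}&=\textstyle\bigoplus_{i,j}(\CF_{ij}\CE_i).P_{ij}\\
\text{(L3)}&&\textstyle\bigoplus_i\CE_i.P_{\kappa(i)}&=\textstyle\bigoplus_j\big(\sum_{\kappa(i)=j}\CE_i\big).P_j\\
\text{(L4)}&&\textstyle\sum_aa.\CE_a.(\CF_a.P_a)&=\textstyle\sum_aa.\big((\CI\otimes\CF_a)\CE_a\big).P_a\\
\text{(L5)}&&\textstyle\bigoplus_i\CF_i.\sum_aa.\CE_{ia}.P_a&=\textstyle\sum_aa.\big(\sum_i\CE_{ia}(\CI\otimes\CF_i)\big).P_a\\
\text{(L6)}&&\textstyle b.0.P+\sum_aa.\CE_a.P_a&=\textstyle\sum_aa.\CE_a.P_a
\end{align*}
In (L3), $\kappa$ is any map between the index sets. Finally there is the rule of \emph{unique solutions up to noise}:
\[
\text{(U)}\qquad\frac{P\oplus_pR=t[P]\qquad Q\oplus_pR=t[Q]}{P=Q}\qquad t\text{ guarded},\ 0<p\le1 .
\]
For $p=1$ this is Milner's rule for one equation. When $t$ has no variable it is the cancellation law for $\oplus_p$.

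\begin{theorem}[Soundness]
If $\SQ$ derives $P=Q$, then $P\approx Q$.
\end{theorem}
\begin{proof}
Write $P(w)$ for the functional $\tr\,\partial_w\iota_P$. By Lemma~\ref{lem:probe}, $P\approx Q$ means that $P(w)=Q(w)$ for all $w$. For the empty word, $P(w)=\tr$. For a probe $\alpha=(a,\sigma,E)$ we have
\[
\Big(\bigoplus_i\CE_i.P_i\Big)(w)=\sum_iP_i(w)\CE_i,\qquad
\Big(\sum_bb.\CE_b.P_b\Big)(\alpha w)(x)=P_a(w)\Big(\tr_{O_a}\big((E\otimes I)\CE_a(\sigma\otimes x)\big)\Big),
\]
where the second expression is zero if $a$ is absent. The congruence rules and (L1)--(L6) follow from these formulas by linearity, and unfolding does not change the entry.

The formulas also show that if $P$ and $Q$ agree on words of length at most $r$, and $t$ is guarded, then $t[P]$ and $t[Q]$ agree on words of length at most $r+1$. The premises of (U) give $p\,(P(w)-Q(w))=t[P](w)-t[Q](w)$. Since $p>0$, induction on $r$ yields $P\approx Q$.
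\end{proof}

\subsection{Normal forms}

Fix finitely many processes and their system. Let $\Pi_\ell:\CL(\CK)\to\CL(\CH_\ell)$ be the compression to the block $\ell$, and put $R=\bigoplus_\ell\Pi_\ell.\ell$. This process has type $\CK$. It reads off a location and continues from there.

\begin{lemma}\label{lem:nf}
Without using (U), one can derive $P=\iota_P.R$ for each subterm $P$, and $R=\sum_aa.\CT_a.R$, where $a$ ranges over the labels that occur.
\end{lemma}
\begin{proof}
For a location, $\iota_\ell.R=\CI.\ell=\ell$ by (L2), (L3) and (L1). For other subterms we use induction on the number of unfoldings and silent branchings needed to reach a location. A constant is unfolded. For a silent branching, (L2) and (L3) give $\bigoplus_i\CE_i.\iota_{P_i}.R=(\sum_i\iota_{P_i}\CE_i).R$.

By the first part and (L4), each location $\sum_aa.\CE_a.P_a$ equals $\sum_aa.((\CI\otimes\iota_{P_a})\CE_a).R$. By (L6) we may use the same labels for all locations. Applying (L5) to $R$ gives the second equation.
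\end{proof}

\subsection{Completeness}

Let $\pi$ be the projection of $\CL(\CK)$ onto the null space $\CN$ that is orthogonal for the Hilbert--Schmidt inner product. Since $\CN$ is traceless and closed under adjoints, $\pi(I)=0$ and $\pi$ preserves Hermitian operators. In general $\pi$ is not a super-operator, so it cannot occur in a term. However, by Lemma~\ref{lem:spa} there is an $\varepsilon>0$ such that
\[
\CD_0=\CD\qquad\text{and}\qquad\CD_1=\CD+\varepsilon\pi
\]
are both channels on $\CL(\CK)$.

\begin{lemma}\label{lem:noise}
$\SQ$ derives $\CD_0.R=\CD_1.R$ with one use of (U).
\end{lemma}
\begin{proof}
Put $\Phi_a=\CT_a(\CI\otimes\pi)$. By (\ref{eq:null}), its values lie in $\CL(O_a)\otimes\CN$. So they are traceless, and $(\CI\otimes\pi)\Phi_a=\Phi_a$. Let $\CD^a$ be the depolarising channel from $I_a\otimes\CK$ to $O_a\otimes\CK$. Choose $\delta>0$ such that every $\CB_a=\CD^a+\delta\Phi_a$ is a channel. As $\pi(I)=0$, we have $(\CI\otimes\pi)\CB_a=\delta\,\CT_a(\CI\otimes\pi)$. Multiplying by $\varepsilon$ and rearranging gives an identity between completely positive maps:
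\begin{equation}\label{eq:key}
\delta\,\CT_a(\CI\otimes\CD_1)+(\CI\otimes\CD_0)\CB_a=\delta\,\CT_a(\CI\otimes\CD_0)+(\CI\otimes\CD_1)\CB_a .
\end{equation}
Put $R_i=\CD_i.R$, $s[X]=\sum_aa.\CB_a.X$ and $p=\delta/(1+\delta)$. Consider the equation
\begin{equation}\label{eq:noisy}
X\oplus_ps[R_0]=R_0\oplus_ps[X],
\end{equation}
whose right-hand side is guarded. The process $R_0$ solves it by reflexivity. By Lemma~\ref{lem:nf}, (L5) and (L4),
\[
R_i=\sum_aa.\big(\CT_a(\CI\otimes\CD_i)\big).R,\qquad s[R_i]=\sum_aa.\big((\CI\otimes\CD_i)\CB_a\big).R .
\]
Substitute $R_1$ for $X$ in (\ref{eq:noisy}) and apply (L5). Each side becomes a choice with continuation $R$, whose super-operator for $a$ is the corresponding side of (\ref{eq:key}) divided by $1+\delta$. So $R_1$ also solves (\ref{eq:noisy}), and (U) applies.
\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
If $P\approx Q$, then $\SQ$ derives $P=Q$ with two uses of (U).
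\end{theorem}
\begin{proof}
Work in the system of $P$ and $Q$. By Lemma~\ref{lem:probe}, $\iota_P-\iota_Q$ takes values in $\CN$. Entries preserve the trace, so $\CD_0\iota_P=\CD_0\iota_Q$. Hence $\CD_1(\iota_P-\iota_Q)=\varepsilon(\iota_P-\iota_Q)$, that is,
\[
\varepsilon\iota_P+\CD_1\iota_Q=\varepsilon\iota_Q+\CD_1\iota_P .
\]
With $q=\varepsilon/(1+\varepsilon)$, Lemma~\ref{lem:nf}, (L2) and (L3) therefore give
\[
P\oplus_q\iota_Q.\CD_1.R=Q\oplus_q\iota_P.\CD_1.R .
\]
By Lemma~\ref{lem:noise} we may replace $\CD_1.R$ by $\CD_0.R$ on both sides. By (L2), the two right-hand summands then both equal $(\CD_0\iota_P).R$. A second use of (U) cancels this summand.
\end{proof}

\begin{corollary}
Let super-operators be given by matrices over $\mathbb Q(i)$. There is a polynomial-time algorithm that decides $P\approx Q$ and, if this holds, outputs a derivation in $\SQ$ as a list of equations.
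\end{corollary}
\begin{proof}
The entries and the maps $\CT_a$ are computed from their acyclic definitions. Choose finitely many rational probes whose maps span all the $\partial_\alpha$. Then $\CN^\perp$ is the least subspace that contains $I$ and is closed under the adjoints of these maps. It is found by adding at most $(\dim\CK)^2$ basis vectors, as in \cite{Sch61,Tze92}. This gives $\pi$ and decides the equivalence. Lemma~\ref{lem:spa} gives rational $\varepsilon$ and $\delta$ of polynomial length, and the proofs above treat each subterm once.
\end{proof}

\subsection{The classical case}

Call a process \emph{classical} if all its types and payloads are one-dimensional. The next proposition adapts the polytope argument of Sokolova and Woracek \cite{SW18}. We include it to show that the need for noise does not come from our choice of syntax.

\begin{proposition}\label{prop:classical}
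Every true equation between classical processes is derivable when (U) is replaced by Milner's rule for guarded systems $\tilde X=\tilde t[\tilde X]$.
\end{proposition}
\begin{proof}
The pairs $(x,y)$ of probability distributions on locations with $x-y\in\CN$ form a polytope. Let $(x_v,y_v)$ be its vertices. By (\ref{eq:null}),
\[
(\CT_ax_v,\CT_ay_v)=c_{va}\sum_{v'}\lambda_{vav'}(x_{v'},y_{v'})
\]
for some $c_{va}\in[0,1]$ and some probability distribution $\lambda_{va}$. By Lemma~\ref{lem:nf} and (L2)--(L5), both families $(x_v.R)_v$ and $(y_v.R)_v$ solve the system $X_v=\sum_aa.c_{va}.\bigoplus_{v'}\lambda_{vav'}.X_{v'}$. Hence $x_v.R=y_v.R$. Finally, if $P\approx Q$ then $(\iota_P,\iota_Q)$ is a convex combination of vertices.
\end{proof}

\section{Incompleteness without noise}\label{sec:incomplete}

\subsection{A hierarchy of proof systems}

A \emph{law} is a formal inequation $s\sqsubseteq t$ between terms of the same type, which may contain variables. To obtain an \emph{instance}, choose a space $\mathcal W$ of spectator qubits, tensor every type with $\mathcal W$ and every super-operator with the identity on $\mathcal W$, and substitute arbitrary processes for the variables. A law is \emph{valid} if all its instances hold for $\lesssim$. It has \emph{width at most $n$} if every choice that occurs in the definitions of its constants has a type of dimension at most $2^n$. Recursion-free laws have width $0$, however many qubits they mention.

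\begin{definition}
The system $\SM_n$ derives inequations between processes, an equation being a pair of inequations. It has reflexivity, transitivity, monotonicity of the two operators, unfolding, and all instances of all valid laws of width at most $n$. For guarded terms $t_j$ and constants $A_j:=t_j[\tilde A]$, it also has the induction rules
\[
\frac{t_j[\tilde P]\sqsubseteq P_j\ \text{ for all }j}{A_i\sqsubseteq P_i}
\qquad\qquad
\frac{P_j\sqsubseteq t_j[\tilde P]\ \text{ for all }j}{P_i\sqsubseteq A_i}.
\]
\end{definition}
Already $\SM_0$ contains (L1)--(L6). It also contains Milner's rule for systems, because the two induction rules prove any solution equal to $\tilde A$.

Our counterexamples use a finite set $\Sigma$ of \emph{gate labels} and a label $m$, all without payload. They are processes $\psi_0.A$, where $\psi_0$ is a density operator and
\begin{equation}\label{eq:machine}
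A:=\sum_{a\in\Sigma}a.\mathcal U_a.A\ +\ m.\mathcal M.\nil,\qquad\mathcal U_a(x)=U_axU_a^\dagger,\quad\mathcal M(x)=\tr(Ex),
\end{equation}
with unitaries $U_a$ and a projector $E$. The closure $G_0$ of the monoid generated by the $\mathcal U_a$ is a compact Lie group. Let $\fg$ be its Lie algebra. Until Section~\ref{sec:witness} we fix such a process and assume, for some $k\ge1$, that
\begin{equation}\label{eq:assume}
\fg\text{ is simple},\qquad\dim\fg\ge4^n,\qquad\mathcal M\big(\exp(\xi)\psi_0\big)=O(|\xi|^{2k})\quad\text{as }\xi\to0\text{ in }\fg .
\end{equation}

\subsection{The Gram kernel}

Fix a finite family of systems that includes the system of $A$. The family will later be chosen to cover one derivation. In each system put $\mu(x)=\tr\,\CT_mx$. A word $w$ over $\Sigma$ acts on all the systems at once through the maps $\CT_a$, and we write $wx$ for the result. Let $\CG$ be the closure of these joint actions. It is a compact monoid of super-operators.

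Let $u$ and $G=u\CG u$ be given by (F1). For every $r$, the limits of words of length at least $r$ form an ideal. So $u$ is a limit of arbitrarily long words.

Restriction to the location of $A$ is a continuous homomorphism $\rho$ from $\CG$ onto $G_0$. It sends the idempotent $u$ to the identity, and hence maps $G$ onto $G_0$. A surjective homomorphism of compact Lie groups is open, and its differential has a right inverse that is a Lie homomorphism. Thus there is a map $\theta:\fg\to G$ as in Lemma~\ref{lem:ham}, with $\rho(\theta(\xi))=\exp\xi$.

In each system choose $L$ as in Lemma~\ref{lem:ham}(i), and let $M\ge0$ be the operator with $\tr(Mx)=\mu(ux)$.

\begin{definition}
The \emph{acceptance function} and the \emph{Gram kernel} of a state $x$ are
\[
f_x(g)=\mu(gx)\quad(g\in\CG),\qquad
\Gamma(x)(\xi,\eta)=\frac1{(k!)^2}\tr\Big(M\,L(\xi)^k\,(ux)\,\big(L(\eta)^k\big)^\dagger\Big)\quad(\xi,\eta\in\fg).
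\]
For $\psi$ in the orbit $G_0\psi_0$, we say that $\psi$ \emph{dominates} $x$ if $f_x\le c\,f_\psi$ for some constant $c$.
\end{definition}
We order kernels by positive semidefiniteness of their difference. The map $\Gamma$ is linear and monotone, and $\Gamma(ux)=\Gamma(x)$. If $\psi$ dominates $x$, then $g\psi$ dominates $gx$ for every $g\in\CG$.

In each system let $V$ be the span of the supports of all states $y=uy$ that are dominated by $\psi_0$.

\begin{lemma}\label{lem:taylor}
Let $\xi\in\fg$, and let $Z(\tau)$ be a continuous family of operators with range in $V$. Then
\[
\lim_{\tau\to0}\ \tau^{-k}M^{1/2}e^{\tau L(\xi)}Z(\tau)=\frac1{k!}M^{1/2}L(\xi)^kZ(0).
\]
\end{lemma}
\begin{proof}
Let $y=uy$ be dominated by $\psi_0$. The squared Hilbert--Schmidt norm of $M^{1/2}e^{\tau L(\xi)}y^{1/2}$ is $f_y(\theta(\tau\xi))$, which is $O(\tau^{2k})$ by (\ref{eq:assume}). Hence $M^{1/2}L(\xi)^j$ vanishes on $V$ for all $j<k$. Now expand the exponential.
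\end{proof}

\begin{definition}
For states $x,y$ of any two systems of the family, write $x\preceq_0y$ if
\begin{enumerate}[(i)]
\item $f_x\le f_y$, and
\item $\Gamma(gx)\le\Gamma(gy)$ whenever $\psi$ dominates $y$ and $g\in\CG$ satisfies $g\psi=\psi_0$.
\end{enumerate}
Write $x\preceq y$ if $wx\preceq_0wy$ for every word $w$ over $\Sigma$, and $x\simeq y$ if $x\preceq y$ and $y\preceq x$.
\end{definition}

\begin{lemma}\label{lem:order}
The relations $\preceq_0$ and $\preceq$ are preorders and are preserved by sums. Moreover, $x\preceq y$ if and only if $\mu(x)\le\mu(y)$ and $ax\preceq ay$ for all $a\in\Sigma$.
\end{lemma}
\begin{proof}
If $\psi$ dominates a state, then it dominates every state with a smaller acceptance function, and in particular every summand. This gives transitivity and preservation by sums.

In the last assertion, the only point to check is that the right-hand side implies $x\preceq_0y$. Condition (i) holds on words, and hence on $\CG$ by continuity. For (ii), $ug$ is a limit of nonempty words, so by compactness $ug=ha$ for some $h\in\CG$ and $a\in\Sigma$. Now $a\psi$ dominates $ay$, and $ha\psi=\psi_0$. Therefore $\Gamma(gx)=\Gamma(hax)\le\Gamma(hay)=\Gamma(gy)$.
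\end{proof}

\subsection{A transfer property}

A \emph{translation} from one system of the family to another is a channel $S$ that annihilates off-diagonal blocks, has block-diagonal values, and satisfies $\mu S=\mu$. The next lemma is the heart of the argument. It asks $S$ to commute with transitions only up to $\preceq$, because the premises of an induction rule may themselves have been proved by induction.

\begin{lemma}\label{lem:transfer}
Let $S$ be a translation.
\begin{enumerate}[(i)]
\item If $Sax\preceq aSx$ for all states $x$ and all $a\in\Sigma$, then $x\preceq Sx$ for all states $x$.
\item If $aSx\preceq Sax$ for all states $x$ and all $a\in\Sigma$, then $Sx\preceq x$ for all states $x$.
\end{enumerate}
In particular, if $Sa=aS$ for all $a\in\Sigma$, then $x\simeq Sx$.
\end{lemma}
\begin{proof}
We first prove (i). By Lemma~\ref{lem:order} and induction on the word $w$,
\begin{equation}\label{eq:words}
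Swx\preceq wSx .
\end{equation}
It suffices to prove $x\preceq_0Sx$ for all $x$, since then $wx\preceq_0Swx\preceq_0wSx$.

From (\ref{eq:words}) we get $\mu(wx)=\mu(Swx)\le\mu(wSx)$. By continuity,
\begin{equation}\label{eq:f}
f_x\le f_{Sx}\qquad\text{and}\qquad f_{Shx}\le f_{hSx}\quad(h\in\CG).
\end{equation}
Suppose that $\psi$ dominates $Sx$ and that $g\psi=\psi_0$. We may replace $g$ by $ug$. By (\ref{eq:f}),
\begin{equation}\label{eq:dom}
h\psi\text{ dominates }hx,\ Shx\text{ and }hSx\qquad\text{for all }h\in\CG .
\end{equation}
We show in two steps that $\Gamma(gx)\le\Gamma(Sgx)\le\Gamma(gSx)$.

\emph{The second inequality.} Choose words $w_r\to g$. Since $\rho:G\to G_0$ is open, there are $h_r\in G$ with $h_r\to u$ and $\rho(h_r)=\rho(g)\rho(w_r)^{-1}$. Then $w_r\psi$ dominates $w_rSx$, and $h_rw_r\psi=\psi_0$. So (\ref{eq:words}) gives $\Gamma(h_rSw_rx)\le\Gamma(h_rw_rSx)$. In the limit, $\Gamma(Sgx)\le\Gamma(gSx)$.

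\emph{The first inequality.} Put $y=gx$, so that $uy=y$. Mark the data of the target system by a prime. Let $S_j$ be Kraus operators of $uS$, and define
\[
Z_j(\xi)=e^{-L'(\xi)}\,S_j\,e^{L(\xi)}\,y^{1/2}.
\]
Then $\sum_jZ_j(\xi)Z_j(\xi)^\dagger=\theta(-\xi)\,uS\,\theta(\xi)y$. This state is fixed by $u$. It is dominated by $\psi_0$, by (\ref{eq:dom}) with $h=\theta(\xi)g$. Hence every $Z_j(\xi)$ has range in $V'$, and Lemma~\ref{lem:taylor} gives
\[
\lim_{\tau\to0}\tau^{-k}M'^{1/2}S_je^{\tau L(\xi)}y^{1/2}=\frac1{k!}M'^{1/2}L'(\xi)^kS_jy^{1/2}.
\]
Take the inner product of this identity with the same identity for $\eta$, and sum over $j$. With $\hat M=\sum_jS_j^\dagger M'S_j$ we obtain
\begin{equation}\label{eq:limit}
\Gamma(Sy)(\xi,\eta)=\lim_{\tau\to0}\tau^{-2k}\,\tr\big(\hat M\,e^{\tau L(\xi)}\,y\,e^{-\tau L(\eta)}\big).
\end{equation}
The state $y$ is also dominated by $\psi_0$. Lemma~\ref{lem:taylor}, applied in the source system to the constant family $y^{1/2}$, shows that $\Gamma(y)$ is given by (\ref{eq:limit}) with $M$ in place of $\hat M$. Both $M$ and $\hat M$ are block-diagonal, and for every state $z$ of the source system
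\[
\tr(Mz)=f_z(u)\le f_{Sz}(u)=\tr(\hat Mz).
\]
So $M\le\hat M$, and $\Gamma(Sy)-\Gamma(y)$ is a limit of positive semidefinite kernels. This proves (i).

For (ii), the inequalities (\ref{eq:words}) and (\ref{eq:f}) are reversed, and we assume that $\psi$ dominates $x$. Then (\ref{eq:dom}) holds again, because $f_{hSx}\le f_{Shx}\le f_{hx}$. The argument with $w_r$ and $h_r$, now using that $w_r\psi$ dominates $Sw_rx$, gives $\Gamma(gSx)\le\Gamma(Sgx)$. Formula (\ref{eq:limit}) is unchanged and now $\hat M\le M$, so $\Gamma(Sgx)\le\Gamma(gx)$.
\end{proof}

\subsection{Derivations preserve the kernel}

Fix a derivation in $\SM_n$. We take a finite family that contains the system of $A$ and the following systems.
\begin{itemize}
\item The \emph{main} system, determined by all the processes in the derivation.
\item For each use of an induction rule, a \emph{looped} system. It is the system of the terms $t_j$ with the variables removed, each transition into $X_j$ being continued by $\iota_{t_j}$. This makes sense because $t_j$ is guarded.
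\item For each instance of a law $s\sqsubseteq t$, with spectator $\mathcal W$ and substituted processes $\tilde P$, a \emph{cut} system and a \emph{joined} system. The cut system is the system of $s$ and $t$ with the variables, and the transitions into them, deleted. The joined system has two parts. The first is the cut system tensored with $\mathcal W$, and the second is a copy of the main system. Each transition into $X_j$ is restored and continued by $\iota_{P_j}$ into the second part.
\end{itemize}
For processes of the main system, write $P\preceq Q$ if $\iota_Px\preceq\iota_Qx$ for all $x\ge0$.

\begin{lemma}\label{lem:law}
If the derivation uses $P\sqsubseteq Q$ as an instance of a valid law of width at most $n$, then $P\preceq Q$.
\end{lemma}
\begin{proof}
Let the law be $s\sqsubseteq t$, and fix $x\ge0$. Let $x_s$ and $x_t$ be the states in which $s$ and $t$ enter the joined system on input $x$. Substituting $\tilde P$ in the locations of the first part defines a translation to the main system. It commutes with transitions and sends $x_s,x_t$ to $\iota_Px,\iota_Qx$. By Lemma~\ref{lem:transfer} it suffices to prove $x_s\preceq x_t$. Validity gives $f_{x_s}\le f_{x_t}$. So it remains to prove $\Gamma(gx_s)\le\Gamma(gx_t)$ for each $g\in\CG$ such that $\psi_0$ dominates $gx_t$.

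Write $ugx_s=z_s+y_s$ and $ugx_t=z_t+y_t$, with $z_s,z_t$ in the first part and $y_s,y_t$ in the second.

We claim that $y_s\le y_t$. Let $e^s_{w,j}$ be the unnormalised state with which $s$, run with the spectator on input $x$, arrives at $X_j$ exactly at the end of the gate word $w$. Define $e^t_{w,j}$ in the same way. Consider another instance of the law, in which $X_j$ is replaced by a process that offers only a fresh label $o_j$ and replies with its whole register. An observer can request $w$ and then $o_j$, and measure the reply as it likes. So validity gives $e^s_{w,j}\le e^t_{w,j}$. The second part of $wx_s$ is the sum of the states $w''\iota_{P_j}e^s_{w',j}$, over all $j$ and all ways of splitting $w$ into a prefix $w'$ and a suffix $w''$. It is therefore at most the second part of $wx_t$. Passing to the limit $ug$ proves the claim.

Next we claim that $\Gamma(z_s)=0$. After a sufficiently long word, the cut system can only be at locations that occur in definitions of constants. These have dimension at most $2^n$. As $u$ is a limit of long words, Lemma~\ref{lem:ham}(ii) and (\ref{eq:assume}) show that $\theta(\xi)=u$ on the cut system. The first part of the joined system evolves as the cut system tensored with the identity, and receives nothing from the second part. So the first part of $\theta(\xi)z_s$ is $z_s$. Since $\theta(\xi)$ is positive and does not increase the trace, the second part is zero. Thus $\theta(\xi)z_s=z_s$ for all $\xi$.

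Now $f_{z_s}\le f_{ugx_s}\le f_{ugx_t}$, so $\psi_0$ dominates $z_s$. By (\ref{eq:assume}), $f_{\psi_0}(u)=0$, and hence $f_{z_s}(\theta(\xi))=f_{z_s}(u)=0$. This says that $M^{1/2}e^{L(\xi)}z_s^{1/2}=0$ for all $\xi$, and so $\Gamma(z_s)=0$.

Together, the two claims give $\Gamma(gx_s)=\Gamma(y_s)\le\Gamma(y_t)\le\Gamma(gx_t)$.
\end{proof}

\begin{proposition}\label{prop:inv}
Every line $P\sqsubseteq Q$ of the derivation satisfies $P\preceq Q$.
\end{proposition}
\begin{proof}
We use induction on the derivation. Reflexivity, transitivity and monotonicity of silent branching follow from the first assertion of Lemma~\ref{lem:order}. For a choice $\ell=\sum_aa.\CE_a.P_a$ we have $\mu(\iota_\ell x)=\tr\,\CE_mx$ and $a\,\iota_\ell x=\iota_{P_a}\CE_ax$, where absent labels contribute zero. So monotonicity of choice follows from the last assertion of that lemma. Unfolding does not change the entry, and laws are covered by Lemma~\ref{lem:law}.

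Consider the first induction rule, and assume $t_j[\tilde P]\preceq P_j$ for all $j$. Let $S_P$ be the translation from the looped system to the main system that sends the block of $\ell$ identically to the block of $\ell[\tilde P]$. Define $S_A$ in the same way from $\tilde A$.

Let $x$ be a state of the looped system and $a\in\Sigma$. Before the variables are removed, the transition $a$ sends $x$ to a state $y$ on the choices together with states $y_j$ on the variables $X_j$. Therefore
\[
S_P\,ax=S_Py+\sum_j\iota_{t_j[\tilde P]}y_j\ \preceq\ S_Py+\sum_j\iota_{P_j}y_j=a\,S_Px .
\]
The same calculation gives $S_Aa=aS_A$, since $\iota_{A_j}=\iota_{t_j[\tilde A]}$. By Lemma~\ref{lem:transfer}, for every input $z\ge0$,
\[
\iota_{A_i}z=S_A\iota_{t_i}z\ \simeq\ \iota_{t_i}z\ \preceq\ S_P\iota_{t_i}z=\iota_{t_i[\tilde P]}z\ \preceq\ \iota_{P_i}z .
\]
For the second induction rule, reverse each $\preceq$ and use Lemma~\ref{lem:transfer}(ii).
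\end{proof}

\subsection{The counterexamples}\label{sec:witness}

The \emph{mirror image} $\bar P$ of a process is obtained by conjugating the entries of all its Kraus operators in the computational basis.

\begin{theorem}[Hierarchy]\label{thm:hierarchy}
For every $n\ge0$ there are equivalent processes on $n+1$ qubits whose equality is not derivable in $\SM_n$. In particular, Milner's rule is incomplete for one-qubit processes, and no finite set of valid laws makes it complete for all processes.
\end{theorem}
\begin{proof}
Let $d=2^{n+1}$, with computational basis $\ket0,\dots,\ket{d-1}$. In (\ref{eq:machine}), let the $U_a$ be the gates $H$, $T$ and CNOT in all positions. Put $\psi_0=[0]$, $E=[1]$ and $P=\psi_0.A$. Then $\bar P$ is the same process with $T^\dagger$ in place of $T$. Both processes answer every gate word $w$ with certainty. They then answer $m$ with probability $|\bra1U_w\ket0|^2$ and stop. So $P\approx\bar P$ by Lemma~\ref{lem:probe}.

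These gates are universal \cite{NC00}, so $\fg=\mathfrak{su}(d)$, and (\ref{eq:assume}) holds with $k=1$. Suppose that $\SM_n$ derives $P=\bar P$. Include the separate systems of $P$ and of $\bar P$ in the family. In them we can choose $L(\xi)=\xi$ and $L(\xi)=\bar\xi$ respectively, and $M=E$. Their inclusions into the main system commute with transitions. By Lemma~\ref{lem:transfer} and Proposition~\ref{prop:inv}, their initial states are related by $\simeq$. Both states are dominated by $\psi_0$, so their Gram kernels are equal. But these kernels are
\[
\xi_{10}\,\overline{\eta_{10}}\qquad\text{and}\qquad\overline{\xi_{10}}\,\eta_{10},
\]
and they differ when $\xi_{10}=i$ and $\eta_{10}=1$.

The last assertion follows because a finite set of laws has bounded width.
\end{proof}

One might hope that complex conjugation is the only missing principle. A \emph{mirror axiom} is an equation $P=\bar P$, where $P$ has type $\mathbb C$, uses labels without payload, and may have any number of qubits. These axioms are sound by Lemma~\ref{lem:probe}.

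\begin{theorem}\label{thm:real}
For every $n\ge0$ there are equivalent processes with real Kraus operators whose equality is not derivable in $\SM_n$ extended by all mirror axioms.
\end{theorem}
\begin{proof}
Replace $\Gamma$ by its real part in the definition of $\preceq_0$. The real part of a positive semidefinite kernel is positive semidefinite, so all the proofs above remain valid. For each mirror axiom $P=\bar P$ in the derivation, add the separate systems of $P$ and $\bar P$ to the family, and choose conjugate maps $L$ in them. Corresponding states then have equal acceptance functions and conjugate Gram kernels. By Lemma~\ref{lem:transfer}, applied to the inclusions into the main system, Proposition~\ref{prop:inv} now covers mirror axioms too.

Let $d=2^{n+3}$. Let the $R_a$ be the rotations by $\arccos(3/5)$ in the coordinate planes of $\mathbb R^d$. They generate a dense subgroup of $SO(d)$. In (\ref{eq:machine}) take $U_a=R_a\otimes R_a$ and $\psi_0=[00]$. The two processes differ only in their projectors:
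\[
E_1=\Big[\frac{\ket{11}+\ket{22}}{\sqrt2}\Big],\qquad
E_2=\Big[\frac{\ket{11}-\ket{22}}{\sqrt2}\Big]+\Big[\frac{\ket{12}+\ket{21}}{\sqrt2}\Big].
\]
After a gate word the state vector is $v\otimes v$ for a real vector $v$. The two acceptance probabilities agree because
\[
(v_1^2+v_2^2)^2=(v_1^2-v_2^2)^2+(2v_1v_2)^2 ,
\]
so the processes are equivalent.

Here $\fg=\mathfrak{so}(d)$, and (\ref{eq:assume}) holds with $k=2$. In the separate systems of both processes choose $L(\xi)=\xi\otimes I+I\otimes\xi$. Then $\frac12E_jL(\xi)^2\ket{00}=E_j(\xi\ket0\otimes\xi\ket0)$. Take $\xi\ket0=\ket1$ and $\eta\ket0=\ket2$. The Gram kernels of the initial states at $(\xi,\eta)$ are $\bra{22}E_1\ket{11}=\frac12$ and $\bra{22}E_2\ket{11}=-\frac12$. Their real parts differ, so, as in Theorem~\ref{thm:hierarchy}, there is no derivation.
\end{proof}

\section{Examples}\label{sec:examples}

We begin with the source of the BB84 protocol, run for an unbounded number of rounds. Let $\ket{k_b}$ encode the bit $k$ in the basis $b$. The label $\mathit{send}$ replies with one qubit, and the labels $\mathit{basis}_b$ and $\mathit{key}_k$ have no payload. Put $C_{bk}[X]=\mathit{basis}_b.\CI.\mathit{key}_k.\CI.X$. The prepare-and-measure source and the entanglement-based source are
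\[
\mathit{PM}:=\bigoplus_{b,k}\tfrac14[k_b].\,\mathit{send}.\CI.\,C_{bk}[\mathit{PM}],\qquad
\mathit{EB}:=\mathit{send}.[\Phi].\bigoplus_{b,k}\mathcal M_{bk}.\,C_{bk}[\mathit{EB}],
\]
where $\ket\Phi=(\ket{00}+\ket{11})/\sqrt2$ and $\mathcal M_{bk}(x)=\frac12\bra{k_b}x\ket{k_b}$. Let $C[X]$ measure a two-bit register and continue as $C_{bk}[X]$ on outcome $bk$. For any continuation $X$, the laws (L1)--(L5) rewrite both bodies to
\[
\mathit{send}.\Big(\tfrac14\sum_{b,k}[k_b]\otimes[bk]\Big).C[X].
\]
So (U) with $p=1$ gives $\mathit{PM}=\mathit{EB}$. This is the familiar reduction of \cite{BBM92}, here against every observer with quantum memory and for any number of rounds. No noise is needed, because the source keeps no qubit from one round to the next.

Now consider the one-qubit process of Theorem~\ref{thm:hierarchy} and its mirror image. Their common system has three locations, for $A$, $\bar A$ and $\nil$. The operators $x\oplus(-x^{\mathsf T})\oplus0$ are traceless and closed under all transitions, so they lie in $\CN$. They include the difference of the two initial states. The processes are thus equivalent because transposition carries one to the other, and transposition is not a channel. In Lemma~\ref{lem:noise} it is diluted with depolarising noise until it becomes one. The diluted states answer $m$ with positive probability after every gate word, so no $\psi$ dominates them and the Gram kernel imposes no constraint on them. Rule (U) then removes the noise.

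\section{Conclusion and related work}\label{sec:concl}

Every true equation between regular quantum processes has a short algebraic proof in which every term denotes a physical process. The classical fixed-point rules do not provide such proofs, even with all valid laws of any fixed width. They preserve a feature of implementations that observers cannot see, namely the way in which a vanishing probability is written as a sum of squares.

The results concern guarded recursion, finite control, and choices resolved by the observer. Identities between super-operators are treated as matrix calculations. We have not axiomatised internal nondeterminism, or open bisimilarity itself. The failure in Theorem~\ref{thm:hierarchy} is nevertheless not caused by the coarseness of $\approx$. Written in qCCS, its two processes are even strongly open bisimilar in the sense of \cite{DF12}: after initialisation, relate each state of the private register to its conjugate. We do not know whether the two special cases of (U), Milner's rule and cancellation, are complete when taken together.

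To our knowledge, Theorem~\ref{thm:complete} is the first finitary completeness theorem for recursive processes with quantum communication, and Theorem~\ref{thm:hierarchy} is the first proof that reasoning by unique solutions, introduced for qCCS in \cite{YFDJ09,FDY11}, is incomplete for such processes. Symbolic bisimulation \cite{FDY14} replaces quantum states by accumulated super-operators, of which a recursive process may have infinitely many. Complete equational theories are known for finite quantum programs and circuits \cite{Sta15,CHMPV23}, and our recursion-free laws are of the same kind. Carette, de Visme and Perdrix \cite{CVP21} prove completeness for quantum stream transformers with memory, using a coinductive rule over infinite sequences of diagrams. The non-idempotent Kleene algebra of Peng, Ying and Wu \cite{PYW22} uses least fixed-point induction. It is complete for the identities that hold under every interpretation of the atomic operations, whereas our equations concern particular operations.

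Deciding equivalence through the null space is the method of Sch\"utzenberger and Tzeng \cite{Sch61,Tze92}, applied to quantum Markov chains in \cite{LF15}. When weights range over a field, this linear algebra yields complete calculi directly \cite{BMS13}. The point of Lemma~\ref{lem:noise} is to carry it out with completely positive maps only. For nonnegative weights, completeness rests on connecting equivalent automata by finite simulations \cite{EM10,SW18,RS24}. Lemma~\ref{lem:transfer} and the examples of Section~\ref{sec:witness} show that this property fails when the simulations are quantum channels. The classical non-axiomatisability theorems of Redko and Sewell \cite{Red64,Sew97} concern purely equational reasoning, and a fixed-point rule overcomes them. Theorem~\ref{thm:hierarchy} holds in the presence of such rules.

That complex conjugation is unobservable is well known from self-testing \cite{MM11}. Gram matrices of sums of squares are studied in \cite{CLR95}, and for $k=1$ our kernel resembles the quantum geometric tensor \cite{PV80}. What we add is that finite memory makes this kernel an invariant of fixed-point derivations.

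\end{document}
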